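\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Crit}{Crit}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\title{The Odd Power Means of Dirichlet $L$-functions in $\mathbb{F}_q[T]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Hardy's function $Z(t,\chi)$, the real-valued normalisation of a Dirichlet $L$-function on the critical line, as $\chi$ runs over the primitive even characters of modulus $R=T^{n+1}$ in $\mathbb{F}_q[T]$. For every odd $k$, and fixed sufficiently large $q$ of characteristic greater than $k$, we prove that the $k$-th moment is $O(|R|^{3/4+\epsilon})$, uniformly in all shifts and twists. We also show that the exponent $3/4$ cannot be lowered. For $k=3$ this answers the function field versions of questions of Ivi\'c. We further prove that, in large characteristic, $Z(t,\chi)$ takes each sign for at least a proportion $1/2-\epsilon$ of the characters, at every point of the critical line. This is the analogue, up to $\epsilon$, of a conjecture of Gonek and Ivi\'c.
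\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent On the critical line, an $L$-function becomes real after division by a square root of the factor in its functional equation. For the Riemann zeta-function the result is Hardy's function $Z(t)$. The even moments of $Z(t)$ are the familiar moments of $|\zeta(\frac12+it)|$. The odd moments measure the cancellation between its positive and negative values, and far less is known about them.

Jutila and Korolev showed that the first moment has order $T^{1/4}$ (see \cite{IvicSurvey}). In 2003 Ivi\'c asked whether
\begin{equation}\label{Ivic}
\int_0^T Z(t)^3\,\mathrm{d}t=O(T^c)
\end{equation}
for some $c<1$. In \cite[Problem 2]{IvicSurvey} he also asked whether $c=\frac34+\epsilon$ is admissible, and whether $c<\frac34$ is impossible. The first of these questions was answered only recently, in \cite{Cubic}, where it is shown that
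\[
\int_1^T Z(t)^3\,\mathrm{d}t\ll T^{1-\frac1{800}} .
\]
We know of no power saving for the fifth or any higher odd moment, even on the Riemann hypothesis.

A related conjecture is that $Z(t)$ is positive half of the time. Gonek and Ivi\'c \cite{GonekIvic} proved that each sign occurs a positive proportion of the time. Assuming both the Riemann hypothesis and the pair correlation conjecture, they obtained a proportion just under one third.

Over $\Fq[T]$, Tamam \cite{Tamam} evaluated the second and fourth moments of Dirichlet $L$-functions of prime modulus. Andrade and Yiasemides \cite{AY} found the second moment exactly for square-full moduli, and obtained the asymptotic formula
\[
\sideset{}{^*}\sum_{\chi\bmod R}\Big|L\Big(\frac12,\chi\Big)\Big|^4\sim\frac{1-q^{-1}}{12}\,\phi^*(R)\prod_{P\mid R}\frac{(1-|P|^{-1})^3}{1+|P|^{-1}}\,(\deg R)^4
\]
for general $R$. Among the square-full moduli, the powers of $T$ have a special role, since their even characters are the counterparts of the characters $m\mapsto m^{it}$. For this family, Sawin \cite{Sawin} estimated moments of all orders in which no $L$-function is conjugated, allowing a twist by a non-negative integral power of the root number. An odd moment of Hardy's function carries a negative half-integral power, and is not covered by his results.

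In this paper we treat all odd moments in this family, for large fixed $q$. We obtain the exponent $\frac34+\epsilon$ proposed for \eqref{Ivic}, whatever the order of the moment, and we show that $\frac34$ is optimal. We then extend the bound to ratios of $L$-functions, and deduce that the two signs of Hardy's function are nearly equally frequent.

The main point is that the root number is essentially a root of unity of $p$-power order. Taking its square root is therefore a Galois conjugation, and this turns an odd moment into a point count on weighted homogeneous hypersurfaces. A parity obstruction forces the singular loci to have dimension at most $n/2$, and this gives the exponent $\frac34$.

Bounding cohomology by the dimension of a singular locus goes back to Hooley and Katz \cite{Hooley}, and was applied to short intervals by Hast and Matei \cite{HastMatei}. The use of the logarithmic derivative to locate singularities is due to Sawin \cite{Sawin}. In the last section we truncate exponentials in the manner of Harper \cite{Harper} and of Radziwi\l\l{} and Soundararajan \cite{RS}.

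We should be clear about what is not achieved. The method gives nothing for the sixth and higher even moments (see Remark \ref{even}). For the odd moments it determines the exponent but not an asymptotic formula. It is confined to powers of $T$, and it is non-trivial only for large $q$.

\section{Statement of Results}

\noindent Throughout, $q$ is a power of an odd prime $p$, and
\[
n\ge2,\qquad N:=n-1,\qquad R:=T^{n+1},\qquad |R|=q^{n+1}.
\]
We write $\M$ for the set of monic polynomials in $\Fq[T]$, $\M_d$ for those of degree $d$, and $[T^i]F$ for the coefficient of $T^i$ in $F$.

A character of modulus $R$ is \emph{even} if it is trivial on $\Fq^*$. We identify the even characters with the characters of the $p$-group
\[
G:=\{F\in\Fq[T]/(R):F(0)=1\}.
\]
Such a character $\chi$ is primitive exactly when the additive character $\psi_\chi(c):=\chi(1+cT^n)$ of $\Fq$ is non-trivial. Let $\X=\X_{q,n}$ be the set of primitive even characters, so that $\#\X=(q-1)q^N$.

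\begin{definition}[Completed $L$-function]
For $A\in\M$ let $A^\flat:=T^{\deg A}A(1/T)$. For $\chi\in\X$ put
\[
c_d(\chi):=\sum_{A\in\M_d}\chi(A^\flat),\qquad \LL(u,\chi):=\sum_{d\ge0}c_d(\chi)u^d .
\]
\end{definition}

\noindent The Dirichlet $L$-function is $L(s,\chi)=(1-q^{-s})\LL(q^{-s},\chi)$. By Weil's theorem there is a unitary $N\times N$ matrix $\Theta_\chi$ with
\[
\LL(u,\chi)=\det(1-q^{1/2}u\,\Theta_\chi).
\]
The root number is $W(\chi):=q^{-N/2}c_N(\chi)=\det(-\Theta_\chi)$. By Lemma \ref{Gauss} below we can write, uniquely,
\[
W(\chi)=\gamma(\psi_\chi)\rho(\chi)^2,
\]
where $\rho(\chi)$ is a root of unity of $p$-power order and $\gamma(\psi_\chi)$ is a fourth root of unity depending only on $\psi_\chi$. For odd $n$ we have $\gamma=1$. Fix a square root of each fourth root of unity, with $1^{1/2}=1$, and put $\kappa(\chi):=\gamma(\psi_\chi)^{1/2}\rho(\chi)$.

\begin{definition}[Hardy's Function]
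For $\chi\in\X$ and $t\in\mathbb{R}$ let
\[
Z(t,\chi):=\kappa(\chi)^{-1}q^{iNt/2}\,\LL(q^{-1/2-it},\chi).
\]
\end{definition}

\noindent Since $\Theta_\chi$ is unitary and $\kappa^2=W$, this function is real. Its absolute value is $|L(\frac12+it,\chi)|$ divided by $|1-q^{-1/2-it}|$. Our main result bounds all of its odd moments.

\begin{theorem}\label{main}
For each odd $k\ge1$ there is a constant $C_k$ with the following property. If $p>k$, then for all $n\ge2$, all real $t_1,\dots,t_k$ and all $A\in\Fq[T]$,
\[
\bigg|\sum_{\chi\in\X}\chi(A)Z(t_1,\chi)\cdots Z(t_k,\chi)\bigg|\le C_k^{\,n}\,q^{\frac{3n}4+2}.
\]
In particular, for fixed $q\ge C_k^{1/\epsilon}$ with $p>k$,
\[
\sum_{\chi\in\X}Z(t,\chi)^k\ll_q|R|^{\frac34+\epsilon}.
\]
\end{theorem}

\noindent The exponent cannot be reduced, even for small shifts or at the central point.

\begin{theorem}\label{sharp}
Let $k\ge1$ and $n\ge5$ be odd, and let $p>k$.
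\begin{enumerate}
\item For each $\delta>0$ there are $t_1,\dots,t_k$ with $|t_j|\le\delta/\log q$ such that
\[
\bigg|\sum_{\chi\in\X}Z(t_1,\chi)\cdots Z(t_k,\chi)\bigg|\ge c^{\,n}q^{\frac{3n}4},
\]
where $c>0$ depends only on $k$ and $\delta$.
\item As $q\to\infty$ through the powers of $p$, with $n$ fixed,
\[
\limsup\; q^{-\frac{3n+1}4}\sum_{\chi\in\X_{q,n}}Z(0,\chi)^k\ge1 .
\]
\end{enumerate}
\end{theorem}

\noindent The last result concerns the sign. It needs no averaging over $t$.

\begin{theorem}\label{signs}
For each $\epsilon>0$ there are $p_0$ and $n_0$ such that, whenever $p\ge p_0$, $n\ge n_0$ and $t\in\mathbb{R}$, each of the sets
\[
\{\chi\in\X:Z(t,\chi)>0\},\qquad\{\chi\in\X:Z(t,\chi)<0\}
\]
has at least $(\frac12-\epsilon)\#\X$ elements.
\end{theorem}

\section{Function Field Background}

\noindent If $F$ is a power series in characteristic $p$ with $F(0)=1$, then $F^\theta$ is defined for all $\theta\in\mathbb{Z}_p$ by the binomial series. Its coefficients are polynomials over $\mathbb{F}_p$ in those of $F$. In particular, $F^\theta$ makes sense for $F\in G$.

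Each $F\in G$ can be written uniquely as
\begin{equation}\label{split}
F=A^\flat\,(1+cT^n),\qquad A\in\M_N,\quad c\in\Fq,
\end{equation}
and then $c=[T^n]F$. We begin with the classical stationary phase evaluation of a Gauss sum of prime power modulus.

\begin{lemma}\label{Gauss}
Put $\gamma(\psi):=1$ for odd $n$, and $\gamma(\psi):=q^{-1/2}\sum_{x\in\Fq}\psi(-x^2/2)$ for even $n$. For $\chi\in\X$, the quotient $W(\chi)/\gamma(\psi_\chi)$ is a root of unity of $p$-power order.
\end{lemma}

\begin{proof}
Write $\psi=\psi_\chi$. By \eqref{split},
\[
q\,c_N(\chi)=\sum_{F\in G}\chi(F)\psi(-[T^n]F),
\]
and every summand has $p$-power order. Let $h=\lfloor n/2\rfloor$, and let $U\subset G$ consist of the elements $1+v$ with $T^{h+1}\mid v$. Then $\#U=q^{n-h}$. The function $\chi(1+v)$ is an additive character of $v$, so it equals $\psi([T^n]F_0v)$ for some $F_0\in G$.

Replacing $F$ by $F(1+v)$ multiplies the summand by $\psi([T^n](F_0-F)v)$. Hence only those $F\equiv F_0\pmod{T^{n-h}}$ contribute, and for these the summand is constant on cosets of $U$. If $n$ is odd they form a single coset, and the lemma follows.

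If $n$ is even they form the $q$ cosets $F_0(1+xT^h)U$. Up to a constant of $p$-power order, the summand is then $\eta(x)=\chi(1+xT^h)\psi(-x[T^h]F_0)$. We have $\eta(x)\eta(y)=\eta(x+y)\psi(xy)$, and therefore $\eta(x)=\psi(-x^2/2+\lambda x)$ for some $\lambda\in\Fq$. Thus $\sum_x\eta(x)=q^{1/2}\gamma(\psi)\psi(\lambda^2/2)$, as required.
\end{proof}

\noindent The next proposition replaces the orthogonality relations.

\begin{proposition}\label{transform}
Let $p\nmid k$ and let $\psi$ be a non-trivial character of $\Fq$. For all $F\in G$,
\[
\sum_{\substack{\chi\in\X\\ \psi_\chi=\psi}}\kappa(\chi)^{-k}\chi(F)=\omega\,q^{N/2}\,\psi\Big(\frac k2\,[T^n]F^{2/k}\Big),
\]
where $\omega$ has modulus $1$ and does not depend on $F$. If $n$ is odd, then $\omega=1$.
\end{proposition}

\begin{proof}
The sum of $\chi(F)$ over these $q^N$ characters is $q^N\psi(c)$ if $F=1+cT^n$, and is zero otherwise. So \eqref{split} gives $\sum\overline{c_N(\chi)}\chi(F)=q^N\psi([T^n]F)$. Equivalently,
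\[
\sum_{\psi_\chi=\psi}\rho(\chi)^{-2}\chi(F)=q^{N/2}\gamma(\psi)\,\psi([T^n]F).
\]
This identity lies in the field generated by the roots of unity of $p$-power order. Apply the automorphism that raises these roots to the power $k/2\in\mathbb{Z}_p^*$, and then replace $F$ by $F^{2/k}$. Every conjugate of $q^{N/2}\gamma(\psi)$ has modulus $q^{N/2}$, and this number is rational when $n$ is odd. Finally, $\kappa/\rho$ depends only on $\psi$.
\end{proof}

\section{M\"obius Sums on Weighted Homogeneous Hypersurfaces}

\noindent Fix integers $d_1,\dots,d_r\ge0$ with sum $D$, and a subset $J\subset\{1,\dots,r\}$. Let $\mathcal{B}\cong\Aff^D$ be the space of tuples $\mathbf A=(A_1,\dots,A_r)$ of monic polynomials of these degrees, and put
\[
\mu_J(\mathbf A):=\prod_{j\in J}\mu(A_j).
\]
Let $\widetilde{\mathcal B}\cong\Aff^D$ be the cover of $\mathcal B$ on which the roots of $A_j$ are ordered for each $j\in J$. Its coordinates are these roots, together with the coefficients of the other $A_j$. The group $\Gamma:=\prod_{j\in J}S_{d_j}$ acts on $\widetilde{\mathcal B}$ with quotient $\mathcal B$.

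For a closed subscheme $Y\subset\mathcal B\times\Aff^M$, let $\widetilde Y$ be its inverse image in $\widetilde{\mathcal B}\times\Aff^M$. Let $H^i(Y)$ denote the part of $H^i_c(\widetilde Y_{\overline{\mathbb F}_q},\Ql)$ on which $\Gamma$ acts by the sign character. This is the compactly supported cohomology of the locus in $Y$ where $\prod_{j\in J}\disc A_j\neq0$, with coefficients in the quadratic Kummer sheaf of that product. Pellet's formula and the Lefschetz trace formula give
\begin{equation}\label{trace}
\sum_{Y(\Fq)}\mu_J=(-1)^{\sum_{j\in J}d_j}\sum_i(-1)^i\tr\big(\mathrm{Frob}_q\mid H^i(Y)\big);
\end{equation}
compare \cite[\S3]{Sawin}. By Deligne's theorem \cite{Deligne}, the eigenvalues on $H^i(Y)$ have modulus at most $q^{i/2}$.

The equations of $\widetilde Y$ have large degree, so a direct estimate of its Betti numbers would be super-exponential in $D$. We avoid this by writing the M\"obius function as a quadratic Gauss sum.

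\begin{lemma}\label{Betti}
If $Y$ is defined by $M'$ equations of degree at most $\delta$, where $\delta\ge3$, then
\[
\sum_i\dim H^i(Y)\le3(\delta+2)^{12D+M+M'}.
\]
\end{lemma}

\begin{proof}
We use Katz's bound \cite[Theorem 12]{Katz}. Suppose that $V\subset\Aff^a$ is defined by $b$ equations, and that these and the polynomial $f$ have degree at most $\delta$. Then the compactly supported cohomology of the Artin--Schreier sheaf of $f$ on $V$ has total dimension at most $3(\delta+2)^{a+b}$.

For each $j\in J$ with $d=d_j\ge1$, adjoin to $Y$ the coefficients of polynomials $b_1,b_2,v,w_1,w_2$ subject to
\[
b_1A_j+b_2A_j'=1,\qquad v^2A_j'=w_1A_j+w_2 .
\]
Here $b_2,v,w_2$ have degree less than $d$, $\deg b_1<d-1$, and $\deg w_1<2d-2$. This adds at most $6d$ variables and $5d$ equations, each of degree at most $3$.

The first equation is soluble exactly when $\disc A_j\ne0$, and then it determines $b_1$ and $b_2$. The second determines $w_1$ and $w_2$ in terms of $v$. The resulting scheme $V$ is therefore a vector bundle over the locus in $Y$ where the discriminants do not vanish.

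Now $[T^{d-1}]w_2$ is the trace of $v^2$ in the algebra of polynomials modulo $A_j$. It is a quadratic form in $v$ of determinant $\disc A_j$. Let $f$ be the sum of these forms over $j$. The compactly supported direct image of the Artin--Schreier sheaf of a non-degenerate quadratic form is, geometrically and up to a shift, the quadratic Kummer sheaf of its determinant. So Katz's bound for $(V,f)$ proves the lemma.
\end{proof}

\noindent Let $\mathbb{G}_m$ act on $\widetilde{\mathcal B}\times\Aff^M$ by scaling all roots of all $A_j$, and by scaling $\Aff^M$. Every coordinate then has positive weight. For a polynomial $S$ on $\mathcal B\times\Aff^M$, let $\Crit(S)$ be its critical locus as a function on $\widetilde{\mathcal B}\times\Aff^M$, and put
\[
\Delta(S):=\sum_{S=0}\mu_J-\frac1q\sum\mu_J ,
\]
where both sums are over $\Fq$-points of $\mathcal B\times\Aff^M$. The following is a weighted form of the Hooley--Katz estimate \cite{Hooley}.

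\begin{lemma}\label{cone}
Suppose that $S$ is homogeneous of positive weight. Let $Y=\{S=0\}$, $a=D+M$ and $\sigma=\dim\Crit(S)$. Then, for $i>a+\sigma$,
\[
H^i(Y)\cong H^{i+2}(\mathcal B\times\Aff^M)(1).
\]
Consequently,
\[
|\Delta(S)|\le\Big(1+\sum_i\dim H^i(Y)\Big)q^{(a+\sigma)/2}.
\]
\end{lemma}

\begin{proof}
If $S=0$, then $\sigma=a$ and the claims are trivial. Otherwise $\iota:\widetilde Y\to\Aff^a$ is a hypersurface, so $\Ql[a-1]$ on $\widetilde Y$ and its dual are perverse. The fundamental class gives a $\Gamma$-equivariant map
\[
\Ql[a-1]\longrightarrow\iota^!\Ql(1)[a+1]
\]
of perverse sheaves, which is an isomorphism outside $\Crit(S)$. Its cone $K$ lies in perverse degrees at most $0$ and is supported in dimension at most $\sigma$. Hence $H^j_c(\widetilde Y,K)=0$ for $j>\sigma$, by \cite[4.2.4]{BBD}.

Both $\widetilde Y$ and $\Aff^a$ are contracted to the origin by $\mathbb{G}_m$, so restriction is an isomorphism on their ordinary cohomology. By duality, $H^*_c(\widetilde Y,\iota^!\Ql)\cong H^*_c(\Aff^a,\Ql)$. The long exact sequence now proves the first claim. For the second, apply \eqref{trace} to both sums in $\Delta(S)$. The terms with $i>a+\sigma$ cancel, and Deligne's bound applies to the others.
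\end{proof}

\section{Half-integral Powers of the Root Number}

\noindent We keep the notation of the previous section, and assume that $d_j\le N$ for $j\notin J$. Fix signs $e_1,\dots,e_r\in\{\pm1\}$ and an odd $k\ge1$ with $p>k$. Put
\[
\Phi:=\prod_{j=1}^r(A_j^\flat)^{2e_j/k},\qquad S_0:=[T^n]\Phi .
\]
Then $S_0$ is a polynomial on $\mathcal B$, defined over $\mathbb{F}_p$ and homogeneous of weight $n$. We consider two cases.
\begin{itemize}
\item[(I)] $r=k$, $J=\emptyset$ and all $e_j=1$. Here we put $\sigma:=N/2$.
\item[(II)] $k=1$, with $r$, $J$ and the $e_j$ arbitrary. Here we put $\sigma:=N/2+2D/p$.
\end{itemize}

\begin{lemma}\label{critical}
In both cases $\dim\Crit(S_0)\le\sigma$. In case {\rm(I)}, equality is possible only if $D=kN/2$.
\end{lemma}

\begin{proof}
Consider a critical point over $\overline{\mathbb F}_q$. Let $P$ be the monic polynomial of degree $N$ with $P^\flat\equiv\Phi\pmod{T^n}$. Let $A$ be either $A_j$ with $j\notin J$, or one of the ordered linear factors of $A_j$ with $j\in J$. Write $A^\flat=1+b_1T+\dots+b_dT^d$, so that $d\le N$. Then
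\[
0=\frac{\partial S_0}{\partial b_i}=\frac{2e_j}k\,[T^{n-i}]\frac{\Phi}{A^\flat}\qquad(1\le i\le d).
\]
Thus $\Phi/A^\flat\equiv B^\flat\pmod{T^n}$ for some monic $B$ of degree $N-d$. As $P^\flat$ and $(AB)^\flat$ are congruent and have degree less than $n$, they are equal. Hence
\begin{equation}\label{divides}
A\mid P .
\end{equation}

Let $E_x$ be the multiplicity of $x$ as a root of $P$, and let $m_x$ be the order of $\prod_jA_j^{e_j}$ at $x$. We have $(P^\flat)^k\equiv\prod_j(A_j^\flat)^{2e_j}\pmod{T^n}$. Taking logarithmic derivatives gives
\[
\sum_x(kE_x-2m_x)x^i=0\qquad(1\le i\le N).
\]
By \eqref{divides}, at most $N$ values of $x$ occur in this sum. Vandermonde's determinant therefore shows that
\begin{equation}\label{parity}
kE_x\equiv2m_x\pmod p\qquad(x\ne0).
\end{equation}

In case (I), \eqref{divides} gives $0\le m_x\le kE_x$. If $E_x=1$, then $k-2m_x$ is an odd integer of modulus at most $k<p$, contrary to \eqref{parity}. So $P$ has no simple non-zero root, and it has at most $N/2$ distinct non-zero roots.

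In case (II), a simple non-zero root must satisfy $|m_x|\ge(p-1)/2\ge p/3$. Since $\sum_x|m_x|\le D$, there are at most $3D/p$ such roots. So again $P$ has at most $\sigma$ distinct non-zero roots.

In both cases, by \eqref{divides}, the $A_j$ together have at most $\sigma$ distinct non-zero roots. The tuples with this property lie in finitely many images of $\Aff^{\lfloor\sigma\rfloor}$, and this proves the bound.

Suppose that equality holds in case (I). Then at some critical point $P$ has exactly $N/2$ distinct roots, all double and non-zero. At each of them $0\le m_x\le2k$ and $m_x\equiv k\pmod p$, so $m_x=k$. Hence $D=kN/2$.
\end{proof}

\begin{remark}\label{even}
For even $k$, the congruence \eqref{parity} has the solution $E_x=1$, $m_x=k/2$. The critical locus can then have dimension $N$, and the method saves nothing. This is as it should be, since the even moments have main terms at least as large as the family.
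\end{remark}

\begin{proposition}\label{key}
In cases {\rm(I)} and {\rm(II)}, for every $F\in G$,
\[
\bigg|\sum_{\chi\in\X}\kappa(\chi)^{-k}\chi(F)\sum_{\mathbf A\in\mathcal B(\Fq)}\mu_J(\mathbf A)\prod_{j=1}^r\chi(A_j^\flat)^{e_j}\bigg|\le C^{\,n+D}q^{\frac{N+D+\sigma}2+2},
\]
where $C$ depends only on $k$ and $r$.
\end{proposition}

\begin{proof}
We allow $C$ to change from line to line.

\smallskip\noindent\textbf{Step 1.} For $z=1+z_1T+\dots+z_nT^n\in G$, define a polynomial on $\mathcal B\times\Aff^1$ by
\[
\widehat S_z(\mathbf A,y):=[T^n]\big(z(yT)\Phi\big).
\]
It is homogeneous of weight $n$, and its restriction to $y=0$ is $S_0$. Every component of $\Crit(\widehat S_z)$ contains the origin, and meets $y=0$ inside $\Crit(S_0)$. So Lemma \ref{critical} gives $\dim\Crit(\widehat S_z)\le\sigma+1$.

\smallskip\noindent\textbf{Step 2.} We present $\{\widehat S_z=0\}$ by equations of bounded degree. Introduce the coefficients $\Phi_1,\dots,\Phi_n$ of $\Phi$ as new variables. Since $p\nmid k$, they are determined successively by the $n$ equations
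\[
\Phi^k\prod_{e_j=-1}(A_j^\flat)^2\equiv\prod_{e_j=1}(A_j^\flat)^2\pmod{T^{n+1}}.
\]
Introduce also $y_1,\dots,y_n$ with $y_i=yy_{i-1}$, where $y_0=1$. The equation $\widehat S_z=0$ becomes $\sum_{i=0}^nz_iy_i\Phi_{n-i}=0$. We have used $O(n)$ new variables and $O(n)$ equations, each of degree at most $k+2r+2$. The same construction applies to $\{S_0=0\}$. Lemmas \ref{Betti} and \ref{cone} now give
\[
|\Delta(S_0)|\le C^{\,n+D}q^{(D+\sigma)/2},\qquad|\Delta(\widehat S_z)|\le C^{\,n+D}q^{(D+\sigma)/2+1}.
\]

\smallskip\noindent\textbf{Step 3.} Let $S_z:=[T^n](z\Phi)$, which is the restriction of $\widehat S_z$ to $y=1$. Scaling the roots by an element of $\Fq^*$ preserves $\mu_J$. Hence $\Delta(\widehat S_z)=\Delta(S_0)+(q-1)\Delta(S_z)$, and so
\[
|\Delta(S_z)|\le C^{\,n+D}q^{(D+\sigma)/2}\qquad(z\in G).
\]
We have $S_z-c=S_{z(1-cT^n)}$ for $c\in\Fq$. For non-trivial $\psi$ it follows that
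\[
\bigg|\sum_{\mathbf A}\mu_J(\mathbf A)\,\psi\Big(\frac k2S_z(\mathbf A)\Big)\bigg|=\bigg|\sum_{c\in\Fq}\psi\Big(\frac{kc}2\Big)\Delta(S_{z(1-cT^n)})\bigg|\le C^{\,n+D}q^{\frac{D+\sigma}2+1}.
\]
Now take $z=F^{2/k}$, apply Proposition \ref{transform}, and sum over the $q-1$ choices of $\psi$.
\end{proof}

\section{The Odd Moments}

\noindent For $\mathbf d=(d_1,\dots,d_k)\in\{0,\dots,N\}^k$ with sum $D$, put
\[
I(\mathbf d):=q^{-D/2}\sum_{\chi\in\X}\kappa(\chi)^{-k}c_{d_1}(\chi)\cdots c_{d_k}(\chi).
\]
By the definition of $Z$,
\begin{equation}\label{expand}
\sum_{\chi\in\X}\prod_{j=1}^kZ(t_j,\chi)=\sum_{\mathbf d}I(\mathbf d)\prod_{j=1}^kq^{i(N/2-d_j)t_j}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $A(0)\ne0$, so that $\chi(A)=\chi(F)$ with $F=A/A(0)\in G$. Insert this factor in \eqref{expand} and in the definition of $I(\mathbf d)$. There are $n^k$ terms, and in each of them $D\le kn$. By case (I) of Proposition \ref{key}, each term has modulus at most $C^{(k+1)n}q^{3N/4+2}$.
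\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Here $N$ is even and $c_N=q^{N/2}\kappa^2$. Let $\mathbf d^*$ have $(k-1)/2$ entries equal to $N$, one entry equal to $N/2$, and all other entries zero. Proposition \ref{transform}, with $1$ in place of $k$, gives
\[
I(\mathbf d^*)=q^{-N/4}\sum_{\chi\in\X}\kappa(\chi)^{-1}c_{N/2}(\chi)=q^{N/4}\sum_{\psi\ne1}\sum_{A\in\M_{N/2}}\psi\Big(\frac12[T^n](A^\flat)^2\Big).
\]
The polynomial $(A^\flat)^2$ has degree less than $n$, and so
\begin{equation}\label{special}
I(\mathbf d^*)=(q-1)q^{3N/4}.
\end{equation}

(1) We may assume that $\delta\le1$. Lagrange interpolation at $N+1$ equally spaced points shows that the coefficients of a polynomial of degree at most $N$ are bounded by $(C/\delta)^N$ times its maximum on the arc $\{e^{i\theta}:|\theta|\le\delta\}$, with $C$ absolute. Up to a factor of modulus $1$, the sum \eqref{expand} is such a polynomial in each variable $q^{-it_j}$. We apply the bound in each variable and use \eqref{special}.

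(2) Let $S_{\mathbf d}$ be the polynomial $S_0$ of case (I) for the degrees $\mathbf d$. Since $\omega=1$ in Proposition \ref{transform}, summing over $\psi$ gives $I(\mathbf d)=q^{(N-D)/2+1}\Delta(S_{\mathbf d})$. Hence
\begin{equation}\label{central}
q^{-\frac{3n+1}4}\sum_{\chi\in\X_{q,n}}Z(0,\chi)^k=\sum_{\mathbf d}q^{-(D+N/2)/2}\Delta(S_{\mathbf d}).
\end{equation}
Write $q=p^f$ and let $f\to\infty$. By Lemmas \ref{cone} and \ref{critical}, the terms with $D\ne kN/2$ tend to zero.

If $D=kN/2$, then $D+N/2=(k+1)N/2$ is even. It differs from $2D-2$, because $N\ge4$. So \eqref{trace} and Lemma \ref{cone} show that the corresponding term is $\sum_\beta\beta^f+o(1)$. Here $\beta$ runs over those eigenvalues of $p^{-(D+N/2)/2}\mathrm{Frob}_p$ on $H^{D+N/2}(\{S_{\mathbf d}=0\})$ that have modulus $1$.

Thus \eqref{central} is, up to $o(1)$, a finite sum of $f$-th powers of numbers of modulus $1$, each with coefficient $+1$. The sum is non-empty by \eqref{special}. By Dirichlet's approximation theorem, all of these powers tend to $1$ along some sequence of $f$.
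\end{proof}

\section{Further Preliminary Results}

\noindent Fix $t\in\mathbb{R}$. Let $e^{i\theta_1},\dots,e^{i\theta_N}$ be the eigenvalues of $q^{-it}\Theta_\chi$, and put $\tau_m:=\sum_je^{im\theta_j}$. We write $\E$ for the mean over $\X$, and $\|\cdot\|_\nu$ for the corresponding $L^\nu$-norm. All implied constants in this section are absolute. Expanding $u\LL'/\LL$ in two ways gives, for $m\ge1$,
\begin{equation}\label{explicit}
-q^{\frac m2+imt}\tau_m=\sum_{A\in\M_m}\Lambda(A)\chi(A^\flat)=\sum_{d\le\min(m,N)}d\,c_d(\chi)\sum_{B\in\M_{m-d}}\mu(B)\chi(B^\flat).
\end{equation}

\begin{lemma}\label{density}
For $1\le m<n$ we have $|\E\tau_m|=q^{-m/2}$. For $m\ge n$ we have
\[
|\E\tau_m|\le C^mq^{-\frac n2+\frac m{2p}+2},
\]
with $C$ absolute.
\end{lemma}

\begin{proof}
For $F\in G$,
\[
\sum_{\chi\in\X}\chi(F)=q^n\,\mathbf 1_{F\equiv1\ (T^{n+1})}-q^{n-1}\,\mathbf 1_{F\equiv1\ (T^n)}.
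\]
If $m<n$, only $A=T^m$ contributes to the mean of the first sum in \eqref{explicit}. This proves the first claim.

Let $m\ge n$ and $v\in\{n-1,n\}$. Consider the subscheme of $\Aff^m$ defined by $\prod_i(1-x_iT)\equiv1\pmod{T^{v+1}}$. Sawin \cite[Proposition 2.5]{Sawin} determined its compactly supported cohomology in degrees greater than $m-v+m/p+1$. In that range it vanishes, except in degree $2(m-v)$, where it is $\Ql(v-m)$ with trivial action of $S_m$.

Take the part on which $S_d$ acts trivially and $S_{m-d}$ acts by the sign character. This is $H^*(Y)$, where $Y$ is the set of pairs $(A,B)$ with $A^\flat B^\flat\equiv1\pmod{T^{v+1}}$, and $J=\{2\}$. Lemma \ref{Betti} and \eqref{trace} give
\[
\sum_{Y(\Fq)}\mu(B)=\lambda\,q^{m-v}+O\big(C^mq^{(m-v+m/p+1)/2}\big),
\]
where $\lambda\in\{0,\pm1\}$ depends only on $m-d$. When we multiply by $q^v$ and subtract, the two main terms cancel. The second form of \eqref{explicit} completes the proof.
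\end{proof}

\begin{lemma}\label{moments}
If $M,\nu\ge1$, $\nu M\le n$ and $|b_m|\le1$, then
\[
\Big\|\sum_{1\le m\le M}b_m\tau_m\Big\|_\nu\ll M\sqrt\nu .
\]
\end{lemma}

\begin{proof}
In the first form of \eqref{explicit}, the prime $T$ and the higher prime powers contribute $O(1)$ to each $\tau_m$. What remains is a sum $\sum a_P\chi(P^\flat)$ over primes $P\ne T$ of degree at most $M$, with $\sum|a_P|^2\le M^2$.

Let $l=\lceil\nu/2\rceil$. Products of $l$ such $P^\flat$ have degree at most $n$, so distinct products are distinct in $G$. The $2l$-th moment over all characters of $G$ is therefore at most $l!\,M^{2l}$. At least half of these characters are primitive, and the lemma follows.
\end{proof}

\noindent For integers $M\ge1$ let
\[
K_M(\theta):=\bigg(\frac{\sin\frac{(M+1)\theta}2}{(M+1)\sin\frac\theta2}\bigg)^2=\frac1{M+1}\sum_{|m|\le M}\Big(1-\frac{|m|}{M+1}\Big)e^{im\theta}.
\]
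Write $\langle\theta\rangle$ for the distance from $\theta$ to $2\pi\mathbb{Z}$. Using $\sin^2+\cos^2=1$ for the second inequality, we have
\begin{equation}\label{Fejer}
K_M(\theta)\ll\frac1{1+M^2\langle\theta\rangle^2}\ll K_M(\theta)+K_M\Big(\theta+\frac\pi{M+1}\Big).
\end{equation}

\begin{lemma}\label{tails}
Let $Y_M:=\sum_j(1+M^2\langle\theta_j\rangle^2)^{-1}$. For all $\nu\ge1$ we have $\|Y_M\|_\nu\ll N/M+\nu$.
\end{lemma}

\begin{proof}
If $\nu M\le n$, then \eqref{Fejer} and Lemma \ref{moments} give $\|Y_M\|_\nu\ll N/M+\sqrt\nu$. If $n/M<\nu\le n$, we apply this bound with $\lfloor n/\nu\rfloor$ in place of $M$, noting that $Y_M$ decreases with $M$. If $\nu>n$, we use $Y_M\le N$.
\end{proof}

\section{The Sign of Hardy's Function}

\begin{proof}[Proof of Theorem \ref{signs}]
Let $\delta=\epsilon/5$, where we may assume that $\epsilon<1$. We will approximate $\sgn Z(t,\chi)$ in $L^1$ by $\kappa(\chi)^{-1}$ times a polynomial in the $\tau_m$ and $\overline{\tau_m}$, to which Proposition \ref{key} applies. All parameters below depend only on $\delta$.

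\smallskip\noindent\textbf{Step 1: Smoothing.} Let $s$ be the $2\pi$-periodic function with $s(0)=0$ and $s(\theta)=(\theta-\pi)/2$ for $0<\theta<2\pi$. Then $1-e^{i\theta}=|1-e^{i\theta}|e^{is(\theta)}$. So, when $Z(t,\chi)\ne0$,
\[
\sgn Z(t,\chi)=\kappa(\chi)^{-1}q^{iNt/2}\exp\Big(i\sum_js(\theta_j)\Big).
\]
By Vaaler's theorem \cite[Theorem 18]{Vaaler}, for each $M\ge1$ there are real numbers $b_m$ with $|b_m|\le1$ such that
\[
s_M(\theta):=\sum_{1\le m\le M}b_m\frac{\sin m\theta}m\qquad\text{satisfies}\qquad|s-s_M|\le\frac\pi2K_M .
\]
Put $\Sigma_M:=\sum_js_M(\theta_j)$, $a:=\lceil1/\delta\rceil$ and $H:=aN$. If $Z(t,\chi)=0$, then $\sum_jK_H(\theta_j)\ge1$. So in all cases
\[
\big|\sgn Z(t,\chi)-\kappa(\chi)^{-1}q^{iNt/2}e^{i\Sigma_H}\big|\le2\sum_jK_H(\theta_j).
\]
If $p$ and $n$ are large in terms of $a$, Lemma \ref{density} gives $\sum_{1\le m\le H}|\E\tau_m|\ll1$. Then
\[
\E\sum_jK_H(\theta_j)\le\frac{N+O(1)}H\le2\delta .
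\]
Thus $Z(t,\chi)$ vanishes for a proportion at most $2\delta$ of the characters, and
\begin{equation}\label{step1}
|\E\sgn Z(t,\chi)|\le|\E\,\kappa^{-1}e^{i\Sigma_H}|+4\delta .
\end{equation}

\smallskip\noindent\textbf{Step 2: Low frequencies.} Let $l$ be a large integer and put $h:=\lfloor N/(200l)\rfloor$. Write $\Sigma_h=\sum_jV_j$, where $0\le j\le\log_2h$ and $V_j$ contains the terms with $2^{-j-1}h<m\le2^{-j}h$. Each $V_j$ is real. Lemma \ref{moments} gives $\|V_j\|_\nu\le C_0\sqrt\nu$ whenever $2^{-j}h\nu\le n$, with $C_0$ absolute. Put
\[
l_j:=l(j+1)^2,\qquad\nu_j:=4(j+1)^2,\qquad\mathcal E:=\prod_j\sum_{b<l_j}\frac{(iV_j)^b}{b!}.
\]
By Taylor's theorem,
\[
|\mathcal E-e^{i\Sigma_h}|\le\prod_j\Big(1+\frac{|V_j|^{l_j}}{l_j!}\Big)-1 .
\]
Since $(j+1)^42^{-j}<50$, we have $2^{-j}h\,l_j\nu_j\le n$. Therefore
\[
\Big\|\frac{|V_j|^{l_j}}{l_j!}\Big\|_{\nu_j}\le\bigg(\frac{eC_0\sqrt{l_j\nu_j}}{l_j}\bigg)^{l_j}=\Big(\frac{2eC_0}{\sqrt l}\Big)^{l_j}.
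\]
As $\sum_j1/\nu_j<1/2$, we may expand the product and apply H\"older's inequality to each term. Fixing $l$ large enough, we obtain
\begin{equation}\label{step2}
\|\mathcal E-e^{i\Sigma_h}\|_2\le\prod_j\bigg(1+\Big(\frac{2eC_0}{\sqrt l}\Big)^{l_j}\bigg)-1\le\delta .
\end{equation}

By \eqref{explicit}, $\tau_m$ is a linear combination of the functions $\chi\mapsto\chi(F)$, $F\in G$, whose coefficients have absolute sum at most $q^{m/2}$. Also $\sum_jl_j2^{-j}h\le12lh\le N/16$. Hence
\begin{equation}\label{short}
\mathcal E=\sum_{F\in G}\alpha_F\chi(F),\qquad\sum_F|\alpha_F|\le\prod_j\big(e\,q^{l_j2^{-j}h/2}\big)\ll N^2q^{N/32}.
\end{equation}

\smallskip\noindent\textbf{Step 3: High frequencies.} Let $V:=\Sigma_H-\Sigma_h$. Vaaler's inequality and \eqref{Fejer} give $|V|\ll Y_h$. So Lemma \ref{tails} gives $\|V\|_\nu\ll l+\nu$ for all $\nu\ge1$. It follows that, for some absolute $c>0$, the norm $\|e^{c|V|}\|_2$ is bounded in terms of $l$.

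By Bernstein's theorem on weighted approximation, $e^{ix}$ is a limit of polynomials in the norm $\sup_{x\in\mathbb R}|f(x)|e^{-c|x|}$. So there is a polynomial $\Pi$, depending only on $\delta$, with $\|e^{iV}-\Pi(V)\|_2\le\delta$. By \eqref{step2} we have $\|\mathcal E\|_2\le2$, and so
\begin{equation}\label{step3}
\|e^{i\Sigma_H}-\mathcal E\,\Pi(V)\|_1\le\|e^{i\Sigma_h}-\mathcal E\|_1+\|\mathcal E\|_2\|e^{iV}-\Pi(V)\|_2\le3\delta .
\end{equation}

\smallskip\noindent\textbf{Step 4: Cancellation.} Let $g=\deg\Pi$. Then $\Pi(V)$ is a linear combination of products of at most $g$ of the $\tau_m$ and $\overline{\tau_m}$ with $m\le aN$. Expand each factor by the second form of \eqref{explicit}. This writes $\Pi(V)$ as a combination of the sums
\[
q^{-D/2}\sum_{\mathbf A}\mu_J(\mathbf A)\prod_{j=1}^r\chi(A_j^\flat)^{e_j},\qquad r\le2g,\quad D\le agN,
\]
in which $d_j\le N$ for $j\notin J$. The coefficients have absolute sum $O_\delta(N^{3g})$.

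We now use \eqref{short} and case (II) of Proposition \ref{key}, which is uniform in $F$. For some $C_1$ depending only on $\delta$,
\[
|\E\,\kappa^{-1}\mathcal E\,\Pi(V)|\le C_1^{\,N}q^{\frac N{32}-\frac N4+\frac{agN}p+2}.
\]
Take $p\ge16ag$ and $p\ge C_1^{32}$. Since $q\ge p$, the right-hand side is at most $q^{2-N/8}$, and this is at most $\delta$ for large $n$.

Combining this with \eqref{step1} and \eqref{step3} gives $|\E\sgn Z(t,\chi)|\le8\delta$. Each sign is therefore taken by a proportion at least $\frac12(1-2\delta-8\delta)=\frac12-\epsilon$ of the characters.
\end{proof}

\end{document}
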